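\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\s}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Zero density for characters of fixed order]{A zero density result for $L$-functions twisted by characters of fixed order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of zeros with $\Re s\ge\s>3/4$ in the family of Hecke $L$-functions of $n$-th order residue symbols with squarefree modulus of norm at most $Q$. The bound is $Q^{3(n-1)(1-\s)/(n-\s)+\ep}$ at bounded height. With a variant for $n\ge7$, this improves the estimates of Blomer, Goldmakher and Louvel and of de Faveri for every $n\ge3$. The main tool is a large sieve inequality for sets of characters on which some Dirichlet polynomial is large. When that polynomial is short, the secondary terms of the general inequality disappear. We also treat twists of tempered cusp forms of any degree.
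\end{abstract}

\subjclass[2020]{Primary 11M41, 11N35; Secondary 11R42, 11L40.}
\keywords{Hecke $L$-functions, zero density, large sieve, power residue symbols.}

\maketitle

\section{Introduction}

Zero density estimates replace the Riemann Hypothesis in many problems about primes. For instance, Kadiri \cite{Kad} bounded the number of zeros of $\zeta(s)$ to the right of a given line in order to sharpen estimates for $\psi(x)$. A formal proof of the Riemann Hypothesis for Dirichlet $L$-functions has now been announced \cite{Alp}, but the announcement does not cover Hecke $L$-functions. For these, the preprints \cite{OAI} and \cite{Liu} give zero-free half-planes with abscissa near $7/8$. For general cusp forms of higher degree no such half-plane is known (see \cite{Son}). In these settings one still has to count zeros.

A basic example is the family of power residue symbols, which contains the $L$-functions of pure cubic fields. It presents a difficulty that has no counterpart for $\zeta(s)$: its large sieve inequality has extra terms, caused by the bias of Gauss sums. We show that these terms can be largely avoided when counting zeros.

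Let $n\ge3$, and let $K$ be a number field of degree $d$ containing the $n$-th roots of unity. Fix a sufficiently large finite set $S$ of finite places. Let $I$ be the set of integral ideals coprime to $S$, and write $|\fa|$ for the norm of $\fa$. We consider the family $\{\chi_\fa\}_{\fa\in I}$ of $n$-th order Hecke characters of \cite{FHL}, whose properties are recalled in Section \ref{sec-refl}. For $K=\mathbb Q(\sqrt{-3})$ and $n=3$ these are the cubic residue symbols. Let $\cF(Q)$ be the set of squarefree $\fq\in I$ with $|\fq|\le Q$.

Let $\pi$ be a unitary cuspidal automorphic representation of $\mathrm{GL}_r$ over $K$, tempered everywhere and unramified at the finite places outside $S$. For $r=1$ this is any unitary Hecke character with conductor supported on $S$. We denote by $N(\s,T,\fq)$ the number of zeros of $L(s,\pi\otimes\chi_\fq)$ with $\Re s\ge\s$ and $|\Im s|\le T$.

\begin{thm}\label{main}
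Let $3/4<\s<1$ and $\ep>0$. For all $Q,T\ge2$,
\[
\sum_{\fq\in\cF(Q)}N(\s,T,\fq)\ll T\,(QT^d)^{A(1-\s)+\ep},
\]
where
\begin{equation}\label{def-A}
A=\frac{3(n-1)}{n-\s}\quad\text{if }r=1,\qquad A=\max(4,r)\quad\text{if }r\ge2.
\end{equation}
If $r=1$ and $n\ge7$, one may also take
\begin{equation}\label{def-A2}
A=\max\Big(\frac83,\ \frac{3(n-1)}{(2-\s)n-2}\Big).
\end{equation}
\end{thm}

For $r=1$ we always have $A<3$, and putting $n=2$ formally in \eqref{def-A} gives Ingham's exponent $3/(2-\s)$. Numerical values are listed in Table \ref{table1}.

For trivial $\pi$ and bounded $T$, Blomer, Goldmakher and Louvel \cite[Corollary 1.6]{BGL} obtained the bound $Q^{g(\s)+\ep}$ with
\[
g(\s)=\frac{8(1-\s)}{7-6\s}\quad(\s\le5/6),\qquad
g(\s)=\frac{2(10\s-7)(1-\s)}{24\s-12\s^2-11}\quad(\s>5/6).
\]
For example, in the cubic case with $\s=17/20$ their exponent is $45/73=0.616\ldots$, and ours is $18/43=0.418\ldots$.

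For $n\ge4$, de Faveri \cite[Corollary 1.5]{dF} recently lowered $g(\s)$. His exponents are all at least $4(1-\s)/(3-2\s)$. They come from his large sieve inequality \cite[Theorem 1.1]{dF}:
\begin{multline}\label{dF-sieve}
\sum_{\fq\in\cF(Q)}\Big|\sum_{|\fm|\le N}c_\fm\chi_\fq(\fm)\Big|^2\\
\ll(QN)^\ep\big(Q+N+Q^{1-1/n}N^{2/n}+Q^{2/n}N^{1-1/n}\big)\sum_\fm|c_\fm|^2,
\end{multline}
valid when $c$ is supported on $n$-th power free ideals of $I$. The last two terms are known to be necessary for $n=3$ and $n=4$ (see \cite{DR}, \cite{DDH}), and are expected to be necessary for all $n$. Theorem \ref{main} improves his exponent of $Q$ for every $n\ge3$ and every $\s\in(3/4,1)$.

Our result has limitations. It does not reach the density hypothesis $A=2$, and it gives nothing for $\s\le3/4$. The bounds of \cite{BGL} and \cite{dF} have a smaller power of $T$, and \cite{dF} also allows $n$-th power free $\fq$. The proofs in \cite{OAI} and \cite{Liu} use further moment estimates tied to the cubic theta function, and we make no comparison with those. We do not use any zero-free half-plane, and we use \eqref{dF-sieve} only to obtain \eqref{def-A2}.

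Theorem \ref{main} rests on a new large sieve inequality. For a finite set $\cR$ of squarefree ideals of $I$, let $\Delta(\cR,N)$ be the least constant such that
\[
\sum_{\fq\in\cR}\Big|\sum_{\fm\in I,\ |\fm|\le N}c_\fm\chi_\fq(\fm)\Big|^2\le\Delta(\cR,N)\sum_\fm|c_\fm|^2
\]
for all complex $c_\fm$. We say that $\cR$ is \emph{$(X,\s)$-large} if there are coefficients with $|a_\fm|\le1$ such that
\[
\Big|\sum_{\fm\in I,\ |\fm|\le X}a_\fm\chi_\fq(\fm)\Big|\ge X^\s\qquad\text{for all }\fq\in\cR.
\]

\begin{thm}\label{sieve}
Let $3/4<\s\le1$, $0<\delta<1$, $Q\ge2$ and $Q^\delta\le X\le Q^{1/\delta}$. If $\cR\subset\cF(Q)$ is $(X,\s)$-large, then for $1\le N\le Q^{1/\delta}$,
\[
\Delta(\cR,N)\ll Q^\ep\Big(N+N^{1/n}\big(QX^{2-2\s}\big)^{1-1/n}\Big)\ll Q^\ep\big(N+QX^{2-2\s}\big).
\]
\end{thm}

Thus if one short polynomial is large on $\cR$, then all polynomials satisfy a large sieve on $\cR$ with a constant close to $N+Q$. Applying this to powers of the given polynomial bounds the size of $\cR$.

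\begin{cor}\label{values}
Under the hypotheses of Theorem \ref{sieve}, for each fixed integer $k\ge1$,
\begin{equation}\label{values1}
\#\cR\ll Q^\ep\Big(X^{k(2-2\s)}+\big(QX^{2-2\s}\big)^{1-1/n}X^{k(1+1/n-2\s)}\Big).
\end{equation}
In particular,
\begin{equation}\label{values2}
\#\cR\ll Q^\ep\min\big((QX)^{2-2\s},\ X^{2-2\s}+QX^{3-4\s}\big).
\end{equation}
\end{cor}

When $X$ is a small power of $Q$, the bound \eqref{values2} has the strength $Q^{2-2\s}$ of the density hypothesis. In the same situation \eqref{dF-sieve} gives only $\min(Q^{2-2\s+1/n},Q^{4-4\s})$.

The proof of Theorem \ref{sieve} combines two operations. The functional equation shortens the length from $Q\sqrt X$ to $Q/\sqrt X$ and costs a factor $X^{1/2}$. Multiplication by the large polynomial restores the length and gains a factor $X^{2\s-1}$. For $\s>3/4$ the composition is a contraction.

The first operation is the one used by Heath-Brown \cite{HB95}, \cite{HB00}, and in \cite{BGL}. Alternating reflection with products of polynomials goes back to his work on double zeta sums \cite{HB79}. Lengthening a sum by powers of primes is used in \cite{Li}. The abscissa $3/4$ is the one that Hal\'asz and Tur\'an \cite{HT} reached under the Lindel\"of Hypothesis.

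Throughout, $\ep>0$ is small, and implied constants may depend on $K$, $n$, $S$, the choice of the family, $\pi$, $\s$, $\delta$, $k$, $\ep$, and a parameter $\eta$ introduced in Section \ref{sec-detect}.

\section{A reflection inequality for $\Delta(\cR,N)$}\label{sec-refl}

The family $\{\chi_\fa\}$ comes with an ideal $\fc$, whose prime factors are the places of $S$, and with a finite quotient of the ray class group modulo $\fc$. We call the elements of this quotient \emph{classes}. We use the following properties (see \cite[Section 2]{dF} and \cite[Lemma 2.3]{BGL}).
\begin{enumerate}
\item[(a)] The symbol $\chi_\fa(\fm)$ is completely multiplicative in $\fa\in I$ and in $\fm\in I$. It is an $n$-th root of unity if $(\fa,\fm)=1$, and is $0$ otherwise. For squarefree $\fq$, the conductor of $\chi_\fq$ is $\fq$ times a divisor of $\fc$.
\item[(b)] Let $\fq_1,\fq_2\in I$ be squarefree, coprime and in the same class. Then $\chi_{\fq_1}\overline{\chi}_{\fq_2}$ is induced by a primitive character $\chi_{\fq_1,\fq_2}$ of conductor $\fq_1\fq_2$. Its root number has the form $w_1(\fq_1)w_2(\fq_2)$ with $|w_1|=|w_2|=1$.
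\end{enumerate}
By construction, $\chi_{\fq_1,\fq_2}$ is the residue symbol of an element that is an $n$-th power locally at each place of $S$. It therefore takes the value $1$ at those primes. So if $\fa'$ denotes the part of an ideal $\fa$ coprime to $S$, then
\begin{equation}\label{split}
\chi_{\fq_1,\fq_2}(\fa)=\chi_{\fq_1}(\fa')\,\overline{\chi}_{\fq_2}(\fa').
\end{equation}

The field $K$ is totally imaginary. A non-trivial primitive ray class character $\chi$ with conductor $\ff$ and root number $w(\chi)$ satisfies
\begin{equation}\label{fe}
L(s,\chi)=w(\chi)|\ff|^{1/2-s}G(s)L(1-s,\overline\chi),
\end{equation}
where, with $D_K$ the discriminant of $K$,
\[
G(s)=\Big(\frac{|D_K|}{(2\pi)^d}\Big)^{1/2-s}\Big(\frac{\Gamma(1-s)}{\Gamma(s)}\Big)^{d/2}.
\]
The function $\Gamma(s)L(s,\chi)$ is entire. The function $\Gamma(s)G(s)$ is holomorphic for $\Re s<1$ and decays exponentially on vertical lines.

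A matrix, its transpose and its conjugate have the same norm. Hence $\Delta(\cR,N)$ is also the least constant such that
\begin{equation}\label{dual}
\sum_{\fm\in I,\ |\fm|\le N}\Big|\sum_{\fq\in\cR}b_\fq\chi_\fq(\fm)\Big|^2\le\Delta(\cR,N)\sum_\fq|b_\fq|^2,
\end{equation}
and we may replace $\chi_\fq$ by $\overline\chi_\fq$ here. Clearly $\Delta$ is increasing in $\cR$ and in $N$, and subadditive in $\cR$. We also have $\Delta(\cR,N)=0$ for $N<1$, $\Delta(\cR,1)=\#\cR$, and $\Delta(\cR,N)\ll N\,\#\cR$.

\begin{lem}\label{reflect}
Let $Z\ge2$, $1\le Q\le Z$, $1\le N\le Z^4$, and let $\cR\subset\cF(Q)$ be non-empty. There exist $\fd\in I$, real numbers $1\le Q'\le Q$ and $0<N'\le N$ with $Q'^2/N'\ll Q^2$, and a set $\cR'\subset\cF(Q')$ with $\fd\cR'\subset\cR$, such that
\[
\Delta(\cR,N)\ll Z^\ep\Big(N+\frac{N'}{Q'}\,\Delta\Big(\cR',\frac{Z^\ep Q'^2}{N'}\Big)\Big).
\]
\end{lem}

\begin{proof}
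At the cost of a factor $O(\log Z)$, we may assume that the elements of $\cR$ lie in one class and have norms in $(Q_1/2,Q_1]$, with $Q_1\le Q$. Let $b$ be supported on $\cR$, with $\sum|b_\fq|^2=1$. By \eqref{dual} it suffices to bound
\[
\Sigma=\sum_{\fm\in I}e^{-|\fm|/N}\Big|\sum_\fq b_\fq\chi_\fq(\fm)\Big|^2.
\]
We expand the square. The diagonal contributes $O(N)$. We write every other pair as $(\fd\fq_1,\fd\fq_2)$, where $(\fq_1,\fq_2)=1$ and $\fq_1\fq_2\ne(1)$. Then $\fq_1$ and $\fq_2$ lie in the same class. Removing the condition $(\fm,\fc\fd)=1$ by M\"obius inversion gives
\begin{multline}\label{expand}
\Sigma=O(N)+\sum_\fd\sum_{\fe\mid\fc\fd}\mu(\fe)
\sum_{\substack{(\fq_1,\fq_2)=1\\ \fq_1\fq_2\ne(1)}}b_{\fd\fq_1}\overline{b_{\fd\fq_2}}\,\chi_{\fq_1,\fq_2}(\fe)\\
\times\sum_\fm\chi_{\fq_1,\fq_2}(\fm)e^{-|\fe\fm|/N},
\end{multline}
where $\fm$ now runs over all non-zero integral ideals.

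Fix $\fd$ and $\fe$, and put
\[
Q'=\frac{Q_1}{|\fd|},\qquad N'=\frac N{|\fe|},\qquad M=\frac{Z^\ep Q'^2}{N'},\qquad \cR'=\{\fq:\fd\fq\in\cR\}.
\]
Since $|\fe|\le|\fc\fd|$, we have $Q'^2/N'\ll Q^2$. With $\chi=\chi_{\fq_1,\fq_2}$, the sum over $\fm$ equals
\[
\frac1{2\pi i}\int_{(2)}\Gamma(s)L(s,\chi)N'^s\,ds.
\]
We move the line to $\Re s=-B$, apply \eqref{fe}, and expand $L(1-s,\overline\chi)$ as a sum over ideals $\fl$. Since $|\fq_1\fq_2|\le Q'^2$, the terms with $|\fl|>M$ contribute $O(Q'Z^{-\ep B})$. This is $O(Z^{-10})$ for large $B$. For the remaining terms we move the line to $\Re s=1-\ep$, and obtain
\[
\frac{w_1(\fq_1)w_2(\fq_2)}{2\pi i}\int_{(1-\ep)}\Gamma(s)G(s)N'^s|\fq_1\fq_2|^{1/2-s}\sum_{|\fl|\le M}\frac{\overline\chi(\fl)}{|\fl|^{1-s}}\,ds.
\]
On this line,
\[
\big|N'^sQ'^{1-2s}\big|=\frac{N'}{Q'}\Big(\frac{Q'^2}{N'}\Big)^\ep\ll Z^{2\ep}\frac{N'}{Q'}.
\]

We insert this integral in \eqref{expand}. The errors $O(Z^{-10})$ add up to $O(1)$. We may now drop the condition $\fq_1\fq_2\ne(1)$. Indeed, the added term occurs only if $\fd\in\cR$, in which case $Q'<2$ and the term is $O(Z^{3\ep}|b_\fd|^2)$.

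The part of $\fl$ supported on $S$ takes $O(Z^\ep)$ values. By \eqref{split}, every factor is now a function of $\fq_1$ times a function of $\fq_2$. So the contribution of $(\fd,\fe)$ is
\[
\ll Z^{3\ep}\frac{N'}{Q'}\sup_{u,v}\sum_{\fl\in I,\ |\fl|\le M}\Big|\sum_{(\fq_1,\fq_2)=1}u_{\fq_1}\overline\chi_{\fq_1}(\fl)\,v_{\fq_2}\chi_{\fq_2}(\fl)\Big|,
\]
where the supremum is over sequences with $|u_\fq|,|v_\fq|\le|b_{\fd\fq}|$. We detect coprimality by $\sum_{\ff\mid(\fq_1,\fq_2)}\mu(\ff)$, and apply the Cauchy--Schwarz inequality and \eqref{dual} for each $\ff$. The sum over $\fl$ is then at most
\[
\Delta(\cR',M)\sum_\ff\ \sum_{\fq:\ \ff\mid\fq}|b_{\fd\fq}|^2.
\]
By the divisor bound, each element of $\cR$ occurs for $O(Z^\ep)$ triples $(\fd,\fe,\ff)$. We choose the pair $(\fd,\fe)$ that maximizes $(N'/Q')\Delta(\cR',M)$ and rescale $\ep$. This gives the lemma.
\end{proof}

\section{A large sieve on sets of large values - Proof of Theorem \ref{sieve}}

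\begin{lem}\label{multiply}
Let $V>0$, and suppose that $|\sum_{|\fm|\le X}a_\fm\chi_\fq(\fm)|\ge V$ for all $\fq\in\cR$. Then for $N\ge1$,
\[
\Delta(\cR,N)\ll(NX)^\ep\,\frac{\sum|a_\fm|^2}{V^2}\,\Delta(\cR,NX).
\]
In particular, if $\cR$ is $(X,\s)$-large, then
\begin{equation}\label{gain}
\Delta(\cR,N)\ll(NX)^\ep X^{1-2\s}\Delta(\cR,NX).
\end{equation}
\end{lem}

\begin{proof}
Let $c$ be supported on $|\fm|\le N$. By complete multiplicativity,
\[
V^2\sum_{\fq\in\cR}\Big|\sum_\fm c_\fm\chi_\fq(\fm)\Big|^2\le\sum_{\fq\in\cR}\Big|\sum_{|\fm|\le NX}(a*c)_\fm\chi_\fq(\fm)\Big|^2,
\]
where $a*c$ is the Dirichlet convolution. The right side is at most $\Delta(\cR,NX)\sum|(a*c)_\fm|^2$. The Cauchy--Schwarz inequality and the divisor bound give
\[
\sum|(a*c)_\fm|^2\ll(NX)^\ep\sum|a_\fm|^2\sum|c_\fm|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sieve}]
Put $Z=Q^{1/\delta}$, so that $Z^{\delta^2}\le X\le Z$. We may assume that $Z$ is large. Let $\Lambda$ be the least number such that
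\begin{equation}\label{def-Lambda}
\Delta(\cR_0,N_0)\le\Lambda\big(N_0+Q_0X^{1/2}\big)
\end{equation}
for all $1\le Q_0\le Z$, all $1\le N_0\le Z^4$, and all $(X,\s)$-large sets $\cR_0\subset\cF(Q_0)$. The trivial bound gives $\Lambda\ll Z$, so $\Lambda$ is finite.

We apply Lemma \ref{reflect} to such a triple $(\cR_0,Q_0,N_0)$. The resulting set $\cR'$ is again $(X,\s)$-large: by (a), it suffices to replace $a_\fm$ by $a_\fm\chi_\fd(\fm)$. Put $M=Z^\ep Q'^2/N'$. If $M<1$, then $\Delta(\cR',M)=0$. Otherwise $1\le MX\le Z^4$, and \eqref{gain} followed by \eqref{def-Lambda} gives
\begin{align*}
\frac{N'}{Q'}\Delta(\cR',M)
&\ll Z^{4\ep}\frac{N'}{Q'}X^{1-2\s}\Lambda\big(MX+Q'X^{1/2}\big)\\
&\ll Z^{5\ep}\Lambda\big(Q_0X^{2-2\s}+N_0X^{3/2-2\s}\big).
\end{align*}
Therefore
\begin{equation}\label{contract}
\Delta(\cR_0,N_0)\ll Z^{6\ep}\Big(N_0+\Lambda X^{3/2-2\s}\big(N_0+Q_0X^{1/2}\big)\Big),
\end{equation}
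uniformly in the triple. By the minimality of $\Lambda$,
\[
\Lambda\ll Z^{6\ep}+\Lambda Z^{6\ep-\delta^2(2\s-3/2)}.
\]
Since $\s>3/4$, the last exponent is negative for small $\ep$. For large $Z$ the second term is absorbed by the left side, so $\Lambda\ll Z^{6\ep}$. We put this back into \eqref{contract} and rescale $\ep$. This yields
\begin{equation}\label{linear}
\Delta(\cR,N)\ll Q^\ep\big(N+QX^{2-2\s}\big)\qquad(1\le N\le Z^4).
\end{equation}

Put $N_1=QX^{2-2\s}\le Z^2$ and $W=(N_1/N)^{1/n}$. If $W\le Q^\ep$, the theorem follows from \eqref{linear}. Otherwise, let $J\gg W/\log W$ be the number of primes $\fp\in I$ with $|\fp|\le W$. Only $O(\log Q)$ of them divide a given $\fq\in\cR$, so
\[
\sum_{\fp\in I,\ |\fp|\le W}\chi_\fq(\fp^n)\ge J/2.
\]
This polynomial has length $W^n=N_1/N$. Lemma \ref{multiply} and \eqref{linear} give, after rescaling $\ep$,
\[
\Delta(\cR,N)\ll Q^\ep W^{-1}N_1=Q^\ep N^{1/n}N_1^{1-1/n}.
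\]
This proves the first inequality of the theorem. The second holds because $N^{1/n}N_1^{1-1/n}\le N+N_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{values}]
Applying \eqref{gain} $k$ times gives
\[
\#\cR=\Delta(\cR,1)\ll Q^\ep X^{k(1-2\s)}\Delta(\cR,X^k).
\]
Now \eqref{values1} follows from Theorem \ref{sieve}, with $\delta/k$ in place of $\delta$.

For the first bound in \eqref{values2}, take the least $k$ with $X^k\ge Q$. Then $k\le1+1/\delta$ and $X^k\le QX$. Since $1+1/n-2\s<0$, both terms in \eqref{values1} are at most $(QX)^{2-2\s}$. For the second bound, take $k=1$ and use \eqref{linear}.
\end{proof}

\section{Detecting the zeros of $L(s,\pi\otimes\chi_\fq)$}\label{sec-detect}

We follow Montgomery's method \cite[Chapter 12]{Mon}, with a very short mollifier. From now on $Y=QT^d$, and we may assume that $Y$ is large.

\begin{lem}\label{detect}
Let $3/4<\s<1$, and let $\eta>0$ be sufficiently small. There exist $X$ with $Y^\eta\le X\le Y^{r/2+11\eta}$ and an $(X,\s-\eta)$-large set $\cR\subset\cF(Q)$ such that
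\[
\sum_{\fq\in\cF(Q)}N(\s,T,\fq)\ll TY^\eta(1+\#\cR).
\]
\end{lem}

\begin{proof}
For $\fq\in\cF(Q)$, the analytic conductor of $L(1/2+it,\pi\otimes\chi_\fq)$ is $O(Q^r(1+|t|)^{dr})$. So each unit interval in $[-T,T]$ contains $O(\log Y)$ ordinates of zeros \cite[Proposition 5.7]{IK}. In particular we may discard $\fq=(1)$. The other $L$-functions are entire.

Let $\lambda(\fm)$ and $\mu_\pi(\fm)$ be the coefficients of $L(s,\pi)$ and $1/L(s,\pi)$. Since $\pi$ is tempered, both are $O(|\fm|^\ep)$. For the same reason, removing the Euler factors at $S$ does not change the zeros in $\Re s>0$. We therefore work with
\[
L_\fq(s)=\sum_{\fm\in I}\frac{\lambda(\fm)\chi_\fq(\fm)}{|\fm|^s},\qquad
M_\fq(s)=\sum_{\fm\in I,\ |\fm|\le Y^\eta}\frac{\mu_\pi(\fm)\chi_\fq(\fm)}{|\fm|^s}.
\]
Their product has coefficients $c_\fm\chi_\fq(\fm)$, where $c_\fm\ll|\fm|^\ep$ does not depend on $\fq$. We have $c_{(1)}=1$, and $c_\fm=0$ for $1<|\fm|\le Y^\eta$. In what follows, $\ep$ is small in terms of $\eta$ and $r$.

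Put $U=Y^{r/2+10\eta}$ and $U_0=Y^{r/2+\eta}$. Let $\varrho=\beta+i\gamma$ be a zero of $L_\fq$ with $\beta\ge\s$ and $|\gamma|\le T$. The zero cancels the pole of $\Gamma(z)$ at $z=0$, so
\[
\sum_{\fm\in I}\frac{c_\fm\chi_\fq(\fm)}{|\fm|^\varrho}e^{-|\fm|/U}
=\frac1{2\pi i}\int_{(1/2-\beta)}L_\fq(\varrho+z)M_\fq(\varrho+z)\Gamma(z)U^z\,dz.
\]
The terms with $|\fm|>U\log^2Y$ and the range $|\Im z|>\log^2Y$ are negligible. Moreover $M_\fq\ll Y^\eta$ on the critical line. Hence either
\begin{equation}\label{case1}
\Big|\sum_{Y^\eta<|\fm|\le U\log^2Y}\frac{c_\fm\chi_\fq(\fm)}{|\fm|^\varrho}e^{-|\fm|/U}\Big|\ge\frac14,
\end{equation}
or there is a $t$ with $|t-\gamma|\le\log^2Y$ such that
\begin{equation}\label{case2}
|L_\fq(1/2+it)|\gg U^{\s-1/2}Y^{-\eta}\ge U_0^{\s-1/2}Y^\eta.
\end{equation}

In the second case we use the approximate functional equation \cite[Theorem 5.3]{IK}, with test function $e^{u^2}$. We discard the ideals whose part coprime to $S$ has norm above $U_0$, and move the integral defining the weight to $\Re u=\ep$. The part supported on $S$ then converges absolutely, and we obtain
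\[
L_\fq(1/2+it)\ll1+Y^{r\ep}\max_{|v-t|\le\log Y}\Big|\sum_{\fm\in I,\ |\fm|\le U_0}\frac{\lambda(\fm)\chi_\fq(\fm)}{|\fm|^{1/2+\ep+iv}}\Big|.
\]
By \eqref{case2}, some dyadic block $X/2<|\fm|\le X$ of this sum, with $X\le U_0$, has modulus at least $U_0^{\s-1/2}$. The trivial bound on the block then forces $X\ge Y^\eta$.

We split \eqref{case1} into dyadic blocks as well. In both cases we arrive at
\begin{equation}\label{block}
\Big|\sum_{\fm\in I,\ X/2<|\fm|\le X}f_\fm\chi_\fq(\fm)\Big(\frac X{|\fm|}\Big)^s\Big|\gg\frac{X^\s}{\log Y}.
\end{equation}
Here $f_\fm$ is $c_\fm e^{-|\fm|/U}$ or $\lambda(\fm)$, and $X$ is one of $O(\log Y)$ fixed numbers in $[Y^\eta,Y^{r/2+11\eta}]$. Also $1/2\le\Re s\le1$ and $|\Im s-\gamma|\le2\log^2Y$.

It remains to remove the dependence of $s$ on $\fq$. Let $h$ be an integer nearest to $\Im s$, so that $|s-ih|\le2$. We expand $(X/|\fm|)^{s-ih}$ in powers of $\log(X/|\fm|)$. The terms of degree above $\log Y$ are negligible, and $\sum_j2^j/j!=e^2$. So \eqref{block} implies that, for some integer $0\le j\le\log Y$,
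\[
\Big|\sum_{\fm\in I,\ X/2<|\fm|\le X}f_\fm|\fm|^{-ih}\log^j\Big(\frac X{|\fm|}\Big)\chi_\fq(\fm)\Big|\gg\frac{X^\s}{\log Y}.
\]
The coefficients here are $O(X^\ep)$. After we normalize them to have modulus at most $1$, the sum is still at least $X^{\s-\eta}$.

There are $O(T\log^4Y)$ choices of $(f,X,h,j)$. For a given choice and a given $\fq$, only $O(\log^3Y)$ zeros lead to it. We take for $\cR$ the largest of the corresponding sets of $\fq$.
\end{proof}

\section{Upper bounds for $\sum_\fq N(\s,T,\fq)$ - Proof of Theorem \ref{main}}

\begin{proof}
Let $X$ and $\cR$ be given by Lemma \ref{detect}, with $\s-\eta>3/4$. Put
\[
X=Y^a,\qquad y=2(\s-\eta)-1\in(1/2,1),\qquad \nu=1/n\le1/3.
\]
Since $\cR\subset\cF(Y)$, Corollary \ref{values} applies with $Y$ in place of $Q$.

Suppose first that $r\ge2$. If $a\le1$, the first bound in \eqref{values2} gives $\#\cR\ll Y^{2(1-y)+\ep}$. If $1\le a\le r/2+11\eta$, the second gives
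\[
\#\cR\ll Y^\ep\big(Y^{a(1-y)}+Y^{1+a(1-2y)}\big)\ll Y^{\max(2,\,r/2+11\eta)(1-y)+\ep}.
\]
As $1-y=2(1-\s)+2\eta$ and $\eta$ is arbitrarily small, we obtain $A=\max(4,r)$.

Now let $r=1$, so that $\eta\le a\le1/2+11\eta$. By \eqref{values1} we have $\#\cR\ll Y^{\max(F_k(a),G_k(a))+\ep}$, where
\[
F_k(a)=ka(1-y),\qquad G_k(a)=(1-\nu)\big(1+a(1-y)\big)-ka(y-\nu).
\]
For $k\ge2$ the function $G_k$ is decreasing. Indeed, its slope is at most $1+\nu-(3-\nu)y$, which is less than $(3\nu-1)/2\le0$.

We first show that, for any $\alpha\ge4/9$,
\begin{equation}\label{short}
\#\cR\ll Y^{3\alpha(1-y)+\ep}\qquad\text{whenever }a\le\alpha.
\end{equation}
For $a\le1/3$, the first bound in \eqref{values2} gives the exponent $\frac43(1-y)$, which is sufficient. For $1/3\le a\le\alpha$ we take $k=3$. Then $F_3(a)\le3\alpha(1-y)$, and
\[
G_3(a)\le G_3(1/3)=\Big(1+\frac{1-\nu}3\Big)(1-y)\le\frac43(1-y).
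\]
This proves \eqref{short}.

To obtain \eqref{def-A}, we choose
\[
\alpha=\frac{n-1}{2n-1-y}\ge\frac49,
\]
which is the solution of $G_2(\alpha)=3\alpha(1-y)$. For $\alpha\le a\le1/2+11\eta$ we take $k=2$. Then $G_2(a)\le3\alpha(1-y)$ and $F_2(a)\le\frac43(1-y)$. So the bound in \eqref{short} holds for all $a$. As $\eta\to0$, its exponent tends to $3(n-1)(1-\s)/(n-\s)$.

Finally, let $n\ge7$. We treat the range $a\ge4/9$ with \eqref{dF-sieve} instead. The square of the large polynomial has length $X^2\le Y^{1+22\eta}$ and coefficients $O(Y^\ep)$. We write its indices as $\fm\fa^n$ with $\fm$ being $n$-th power free. We apply \eqref{dF-sieve} for each $\fa$, and sum over $\fa$ by Minkowski's inequality, using the convergence of $\sum|\fa|^{-n/2}$. This gives
\[
\#\cR\ll Y^{1-\nu+4a\nu-2ay+O(\eta)+\ep}.
\]
The function $1-\nu+4a\nu-2ay$ decreases with $a$. It equals $3a(1-y)$ at
\[
a^*=\frac{n-1}{(3-y)n-4}.
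\]
We use this bound for $a\ge\alpha=\max(4/9,a^*)$, and \eqref{short} for $a\le\alpha$. Letting $\eta\to0$ gives \eqref{def-A2}.
\end{proof}

Table \ref{table1} compares the exponents of $Q$ for trivial $\pi$ and bounded $T$. Our values are rounded up and the earlier ones are rounded down. For $n=3$ the estimates of \cite{BGL} and \cite{dF} coincide.

\begin{table}[h!]
\centering
\caption{Exponents $g$ such that $\sum_{\fq\in\cF(Q)}N(\s,T,\fq)\ll_T Q^{g+\ep}$.}
\label{table1}
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$ & $\s$ & \cite{dF} & Theorem \ref{main} & $2(1-\s)$\\ \hline
3 & 0.76 & 0.7868 & 0.6429 & 0.48\\ \hline
3 & 0.80 & 0.7272 & 0.5455 & 0.40\\ \hline
3 & 0.85 & 0.6164 & 0.4187 & 0.30\\ \hline
4 & 0.76 & 0.7392 & 0.6667 & 0.48\\ \hline
4 & 0.80 & 0.6818 & 0.5625 & 0.40\\ \hline
4 & 0.85 & 0.5743 & 0.4286 & 0.30\\ \hline
5 & 0.76 & 0.7245 & 0.6793 & 0.48\\ \hline
5 & 0.80 & 0.6571 & 0.5715 & 0.40\\ \hline
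5 & 0.85 & 0.5483 & 0.4338 & 0.30\\ \hline
\end{tabular}
\end{table}

\end{document}
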